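\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\Col}{Col}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Lbf}{\mathbf L}
\newcommand{\Vbf}{\mathbf V}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Pbb}{\mathbb P}
\numberwithin{equation}{section}

\title{Minimal non-$\sigma$-scattered linear orders from square}
\author{Claude}
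\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and $\square(\lambda^+)$ holds, then there are $2^{\lambda^+}$ pairwise non-embeddable linear orders of cardinality $\lambda^+$, each minimal with respect to being non-$\sigma$-scattered. The earlier constructions of Cummings, Eisworth and Moore and of Shalev assume square sequences with built-in guessing. Our hypothesis is optimal in consistency strength: GCH together with the absence of a minimal order of cardinality $\aleph_2$ is equiconsistent with a weakly compact cardinal. The same hypothesis yields a $\lambda^+$-Souslin tree. We also show in ZFC that every minimal non-$\sigma$-scattered order has regular cardinality.
\end{abstract}

\maketitle

\section{Introduction}

A linear order is \emph{scattered} if $\Qbb$ does not embed into it, and \emph{$\sigma$-scattered} if countably many scattered suborders cover it. Embeddability is very well behaved on these orders.

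\begin{theorem}[Laver \cite{Laver}]
Embeddability is a well quasi-order on the $\sigma$-scattered linear orders.
\end{theorem}

A non-$\sigma$-scattered order is \emph{minimal} if it embeds into each of its non-$\sigma$-scattered suborders. Such an order can be added to Laver's class, along with all its suborders, without harming his theorem. Note that all of its suborders of smaller cardinality are $\sigma$-scattered. This paper concerns the cardinals at which minimal orders exist. We will see that under GCH they exist at every successor cardinal above $\aleph_1$ which is not weakly compact in $\Lbf$.

\subsection*{Background and earlier work}
At $\aleph_1$ the existence of minimal orders is sensitive to the ambient set theory. In Baumgartner's model \cite{Baum}, every set of reals of cardinality $\aleph_1$ is minimal. In the other direction there is the following result.

\begin{theorem}[Moore \cite{Moore}]\label{moore}
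CH is consistent with the nonexistence of a minimal Aronszajn line.
\end{theorem}

From a supercompact cardinal, Lamei Ramandi and Moore \cite{LRM} obtained a model with no minimal non-$\sigma$-scattered orders at all. The first examples above $\aleph_1$ came later.

\begin{theorem}[Cummings, Eisworth and Moore \cite{CEM}]\label{cem}
If $\Vbf=\Lbf$, then for every infinite cardinal $\lambda$ some $\lambda^+$-Countryman line is a minimal non-$\sigma$-scattered order.
\end{theorem}

Here an order of cardinality $\lambda^+$ is \emph{$\lambda^+$-Countryman} if $\lambda$ chains cover its square. The proof uses a $\square_\lambda$-sequence with a built-in diamond. Shalev replaced this by an instance of the proxy principle of Brodsky and Rinot \cite{BR1}.

\begin{theorem}[Shalev \cite{Shalev}]\label{shalev}
If $\kappa$ is regular and uncountable and $\mathrm P(\kappa,2,{\sqsubseteq},\kappa)$ holds, then there are $2^\kappa$ pairwise non-embeddable minimal non-$\sigma$-scattered orders of cardinality $\kappa$.
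\end{theorem}

His orders are Countryman when the order types of the witnessing clubs are bounded below $\kappa$. His hypothesis holds in $\Lbf$ whenever $\kappa$ is not weakly compact. For $\kappa=\lambda^+=2^\lambda$ with $\lambda$ singular, it follows from $\square_\lambda$, and also from $\square(\lambda^+)$ if $\lambda$ is a strong limit; see \cite[\S4]{Shalev}. For regular $\lambda$ we know of no derivation of it even from GCH and $\square_\lambda$.

\subsection*{Main results}
Our main theorem assumes no guessing and applies to all uncountable $\lambda$, regular or singular.

\begin{theorem}\label{main}
Suppose that $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and $\square(\lambda^+)$ holds. Then there are $2^{\lambda^+}$ pairwise non-embeddable $\lambda^+$-Aronszajn lines, each of which is a minimal non-$\sigma$-scattered order.
\end{theorem}

Since $\square(\omega_1)$ is a theorem of ZFC, Theorem \ref{moore} shows that $\lambda=\aleph_0$ must be excluded. The proof passes through the principle $\boxtimes^-(\kappa)$ of \cite{BR1}. This asks a square sequence to hit one unbounded set at a time, whereas $\mathrm P(\kappa,2,{\sqsubseteq},\kappa)$ asks it to hit $\kappa$ sets diagonally. Shelah \cite{ShDiam} proved that $2^\lambda=\lambda^+$ implies $\diamondsuit(\lambda^+)$ for uncountable $\lambda$, so Theorem \ref{main} follows from the next two results.

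\begin{theorem}\label{hitting}
If $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and $\square(\lambda^+)$ holds, then so does $\boxtimes^-(\lambda^+)$.
\end{theorem}

\begin{theorem}\label{construction}
If $\kappa$ is regular and uncountable and $\boxtimes^-(\kappa)$ and $\diamondsuit(\kappa)$ hold, then there are $2^\kappa$ pairwise non-embeddable $\kappa$-Aronszajn lines, each of which is a minimal non-$\sigma$-scattered order.
\end{theorem}

Rinot proved Theorem \ref{hitting} under further arithmetic assumptions, for instance GCH \cite{Rinot1} or $\mathfrak b\le\lambda<\aleph_\omega$ \cite{Rinot2}.

The square hypothesis in Theorem \ref{main} cannot be omitted, and ``Aronszajn'' cannot be strengthened to ``Countryman.''

\begin{theorem}\label{collapse}
Let $\lambda<\kappa$ be regular and uncountable, and force with the L\'evy collapse $\Col(\lambda,{<}\kappa)$.
\begin{enumerate}
\item If $\kappa$ is weakly compact, the extension has no minimal non-$\sigma$-scattered order of cardinality $\lambda^+$.
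\item If $\kappa$ is Mahlo, no $\lambda^+$-Countryman line of the extension is a minimal non-$\sigma$-scattered order.
\end{enumerate}
\end{theorem}

Both extensions satisfy $2^\lambda=\lambda^+=\kappa$, and they satisfy GCH if the ground model does. By work of Jensen and Todorcevic (see \cite{Tod}), $\square(\kappa)$ holds whenever $\kappa$ is regular, uncountable, and not weakly compact in $\Lbf$. So if we apply (2) over $\Lbf$ to a Mahlo cardinal which is not weakly compact, the hypotheses of Theorem \ref{main} hold in the extension. We also obtain an exact consistency strength.

\begin{corollary}
If $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and there is no minimal non-$\sigma$-scattered order of cardinality $\lambda^+$, then $\lambda^+$ is weakly compact in $\Lbf$. The theory ``ZFC $+$ GCH $+$ there is no minimal non-$\sigma$-scattered order of cardinality $\aleph_2$'' is equiconsistent with a weakly compact cardinal.
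\end{corollary}

Finally, singular cardinals never carry minimal orders.

\begin{theorem}\label{singular}
If $L$ is a linear order of singular cardinality and all its suborders of smaller cardinality are $\sigma$-scattered, then $L$ is $\sigma$-scattered.
\end{theorem}

If $\Lbf$ has no inaccessible cardinals, then every regular uncountable cardinal is a successor. This gives the following.

\begin{corollary}
Assume GCH and that $\Lbf$ has no inaccessible cardinals. A cardinal $\kappa>\aleph_1$ is the cardinality of a minimal non-$\sigma$-scattered order if and only if it is regular.
\end{corollary}

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation. Theorem \ref{hitting} is proved in Section \ref{sec:hit}. In Section \ref{sec:tree} we construct one minimal order, and in Section \ref{sec:many} we complete the proof of Theorem \ref{construction}. Section \ref{sec:comp} contains the proofs of Theorems \ref{collapse} and \ref{singular}, and Section \ref{sec:end} records what remains open.

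\section{Preliminaries}\label{sec:prelim}

Throughout, $\kappa$ is a regular uncountable cardinal, and limit ordinals are nonzero. A \emph{$\kappa$-Aronszajn line} is a linear order of cardinality $\kappa$ which embeds neither $\kappa$ nor its reverse $\kappa^*$, and whose subsets of cardinality $\kappa$ all have density $\kappa$. The $\sigma$-scattered orders are closed under suborders, countable unions, and lexicographic sums. We need two further classical facts.

\begin{proposition}\label{classical}\leavevmode
\begin{enumerate}
\item (Hausdorff \cite{Haus}) A $\sigma$-scattered order of cardinality $\kappa$ embeds $\kappa$ or $\kappa^*$.
\item (Galvin; see \cite[3.3]{Laver} and \cite[Proposition 2.1]{CEM}) For each infinite cardinal $\nu$, some $\sigma$-scattered order of cardinality $\nu$ embeds all $\sigma$-scattered orders of cardinality at most $\nu$.
\end{enumerate}
\end{proposition}

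For a set $C$ of ordinals, put $\acc(C)=\{\gamma\in C:\sup(C\cap\gamma)=\gamma>0\}$ and $\nacc(C)=C\setminus\acc(C)$. A \emph{coherent sequence} $\vec C$ assigns to each limit $\delta<\kappa$ a club $C_\delta\subseteq\delta$, in such a way that $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma\in\acc(C_\delta)$. It is a \emph{$\square(\kappa)$-sequence} if it has no \emph{thread}, that is, no club $D\subseteq\kappa$ with $D\cap\gamma=C_\gamma$ for all $\gamma\in\acc(D)$. The principle $\square(\kappa)$ says that such a sequence exists.

\begin{definition}
Given a coherent sequence $\vec C$ and $A\subseteq\kappa$, let $\hit(A)$ be the set of limit $\delta<\kappa$ such that $\nacc(C_\delta)\cap A$ is cofinal in $\delta$. We call $\vec C$ \emph{hitting} if $\hit(A)\ne\emptyset$ for all unbounded $A\subseteq\kappa$, and \emph{$\omega$-hitting} if $\bigcap_{n<\omega}\hit(A_n)\neq\emptyset$ whenever the sets $A_n\subseteq\kappa$ are all unbounded. The principle $\boxtimes^-(\kappa)$ says that there is a hitting sequence.
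\end{definition}

For comparison, $\mathrm P(\kappa,2,{\sqsubseteq},\kappa)$ says that $\diamondsuit(\kappa)$ holds and that there is a coherent sequence such that, for any unbounded sets $A_i$ $(i<\kappa)$, stationarily many $\delta$ belong to $\bigcap_{i<\delta}\hit(A_i)$.

If $\nacc(C_\delta)\cap A$ is infinite, then by coherence the supremum of its first $\omega$ elements is in $\hit(A)$. Applying this to final segments of $A$, we see that if $\vec C$ is hitting and $A$ is unbounded, then $\hit(A)$ has arbitrarily large elements of cofinality $\omega$.

For $\gamma\in\nacc(C_\delta)$, the \emph{gap of $C_\delta$ below $\gamma$} is the open interval $(\sup(C_\delta\cap\gamma),\gamma)$. Every nonzero element of $\delta\setminus C_\delta$ lies in a gap. Suppose that for each $\delta$ and $\gamma\in\nacc(C_\delta)$ we add to $C_\delta$ a finite subset of this gap, depending only on $C_\delta\cap(\gamma+1)$. No limit points are created, so the new sequence is coherent and the added points are non-accumulation points.

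The next lemma is standard; it expresses what is called amenability in \cite{BR2}.

\begin{lemma}\label{amenable}
If $\vec C$ is a $\square(\kappa)$-sequence and $D\subseteq\kappa$ is a club, then $(D\cap\delta)\setminus C_\delta$ is cofinal in $\delta$ for club many $\delta$.
\end{lemma}

\begin{proof}
Otherwise Fodor's lemma gives $\varepsilon<\kappa$ and a stationary $B\subseteq\acc(D)\setminus(\varepsilon+1)$ such that $D\cap(\varepsilon,\delta)\subseteq C_\delta$ for all $\delta\in B$. If $\delta<\delta'$ are in $B$, then $\delta\in\acc(C_{\delta'})$. Hence $\bigcup_{\delta\in B}C_\delta$ is a thread.
\end{proof}

\section{Hitting sequences from square}\label{sec:hit}

The proof of Theorem \ref{hitting} begins in the manner of Rinot's arguments \cite{Rinot1,Rinot2}, with many attempts at filling the gaps of a square sequence. His additional assumptions ensure that one of the attempts succeeds. We observe instead that if all of them fail, then the failures produce sets which the square sequence can be made to avoid. The argument of Shelah \cite{ShDiam} then puts a guessing sequence on one of these sets.

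\begin{proof}[Proof of Theorem \ref{hitting}]
Put $\kappa=\lambda^+$ and let $\vec C$ be a $\square(\kappa)$-sequence. Fix surjections $e_\gamma:\lambda\to\gamma$ for $0<\gamma<\kappa$. As $\kappa^\lambda=\kappa$, we can list all functions from $\lambda$ to $\kappa$ as $\seq{x_\xi:\xi<\kappa}$.

For $i<\lambda$, form a coherent sequence $\vec C^i$ as follows. For each $\delta$ and each nonzero $\gamma\in\nacc(C_\delta)$, add the ordinal $x_{e_\gamma(i)}(i)$ to $C_\delta$ if it lies in the gap below $\gamma$. If some $\vec C^i$ is hitting, we are done. So assume that for each $i<\lambda$ there is an unbounded $A_i\subseteq\kappa$ such that $\nacc(C^i_\delta)\cap A_i$ is finite for all $\delta$.

For limit $\delta<\kappa$ and $j,\tau<\lambda$, define
\begin{align*}
W^j_\delta&=\{\gamma\in\nacc(C_\delta)\setminus\{0\}:\exists i<j\ \ x_{e_\gamma(i)}(i)\in A_i\cap(\sup(C_\delta\cap\gamma),\gamma)\},\\
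Y^j_\delta&=\{e_\gamma(i):\gamma\in W^j_\delta,\ i<j\},\\
E_{j,\tau}&=\{\delta<\kappa:\cf(\delta)=\omega,\ \sup W^j_\delta=\delta,\ \otp W^j_\delta=\tau\}.
\end{align*}
Each $i<j$ contributes finitely many elements to $W^j_\delta$. Thus $W^j_\delta$ and $Y^j_\delta$ have cardinality at most $|j|+\aleph_0<\lambda$. If $\beta\in\acc(C_\delta)$, then $W^j_\beta=W^j_\delta\cap\beta$. Comparing order types, we get
\begin{equation}\label{antichain}
|\acc(C_\delta)\cap E_{j,\tau}|\le1\quad\text{for all }\delta,j,\tau.
\end{equation}

\begin{claim}\label{small}
For each unbounded $A\subseteq\kappa$ there are $j,\tau<\lambda$ and $\delta\in E_{j,\tau}$ such that $Y^j_\delta\cap A$ is cofinal in $\delta$.
\end{claim}

\begin{proof}
Let $D$ be the club of limit $\eta<\kappa$ such that for every $\alpha<\eta$ there is $\xi<\eta$ with $x_\xi(i)\in A_i\cap(\alpha,\eta)$ for all $i<\lambda$. By Lemma \ref{amenable} there is $\delta^*<\kappa$ of cofinality $\omega_1$ in which both $A$ and $D\setminus C_{\delta^*}$ are cofinal.

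Suppose that the gap of $C_{\delta^*}$ below $\gamma$ contains some $\eta\in D$. Take $\xi<\eta$ as above for $\alpha=\sup(C_{\delta^*}\cap\gamma)$, and write $\xi=e_\gamma(i)$. Then $\gamma\in W^{i+1}_{\delta^*}$. It follows that $\bigcup_{j<\lambda}W^j_{\delta^*}$ is cofinal in $\delta^*$.

We can therefore choose, for $\nu<\omega_1$, ordinals $j_\nu<\lambda$, $\gamma_\nu\in W^{j_\nu}_{\delta^*}$ and $\xi_\nu\in A\cap e_{\gamma_\nu}[j_\nu]$ such that $\gamma_\nu<\xi_{\nu'}$ whenever $\nu<\nu'$. Some $j<\lambda$ satisfies $j_\nu\le j$ for infinitely many $\nu$. This is clear if $\cf(\lambda)>\omega$, and follows from the pigeonhole principle if $\cf(\lambda)=\omega$. Let $\delta$ be the supremum of the $\gamma_\nu$ over the first $\omega$ such $\nu$. Then $\delta\in\acc(C_{\delta^*})$, so these $\gamma_\nu$ lie in $W^j_\delta$ and the corresponding $\xi_\nu$ lie in $Y^j_\delta$. Take $\tau=\otp W^j_\delta$.
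\end{proof}

\begin{claim}\label{club}
There are $j,\tau<\lambda$ and sets $K_\delta\subseteq\delta$ $(\delta\in E_{j,\tau})$ such that every unbounded $B\subseteq\kappa$ includes some $K_\delta$ with $\sup K_\delta=\delta$.
\end{claim}

\begin{proof}
Suppose not. Let $\seq{y_\xi:\xi<\kappa}$ list all functions from $\lambda\times\lambda\times\lambda$ to $\kappa$, each $\kappa$ times. For fixed $j,\tau$ we choose unbounded sets $B_{j,\tau,\sigma}$ by recursion on $\sigma<\lambda$. At stage $\sigma$, for $\delta\in E_{j,\tau}$, put
\begin{align*}
Y^{j,\sigma}_\delta&=\{\xi\in Y^j_\delta:y_\xi(j,\tau,\sigma')\in B_{j,\tau,\sigma'}\text{ for all }\sigma'<\sigma\},\\
K^{j,\sigma}_\delta&=\{y_\xi(j,\tau,\sigma):\xi\in Y^{j,\sigma}_\delta\}\cap\delta.
\end{align*}
Let $B_{j,\tau,\sigma}$ witness that $\seq{K^{j,\sigma}_\delta:\delta\in E_{j,\tau}}$ does not satisfy the claim.

Now choose an increasing sequence $\seq{\xi_\nu:\nu<\kappa}$ such that for every $\nu$ and every triple $q\in\lambda\times\lambda\times\lambda$,
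\[
y_{\xi_\nu}(q)\in B_q\qquad\text{and}\qquad\sup_{\nu'<\nu}\xi_{\nu'}<y_{\xi_\nu}(q)<\xi_\nu .
\]
Apply Claim \ref{small} to $A=\{\xi_\nu:\nu<\kappa\}$ to get $j,\tau,\delta$. For every $\sigma<\lambda$ we have $A\cap Y^j_\delta\subseteq Y^{j,\sigma}_\delta$, so $K^{j,\sigma}_\delta$ is cofinal in $\delta$. Hence $K^{j,\sigma}_\delta\not\subseteq B_{j,\tau,\sigma}$, which implies $Y^{j,\sigma+1}_\delta\subsetneq Y^{j,\sigma}_\delta$. We have found a strictly decreasing $\lambda$-sequence of subsets of $Y^j_\delta$, although $|Y^j_\delta|<\lambda$.
\end{proof}

Let $E=E_{j,\tau}$ and $\seq{K_\delta:\delta\in E}$ be given by Claim \ref{club}. Using \eqref{antichain}, define $C'_\delta$ for limit $\delta$ by cases.
\begin{itemize}
\item If $\delta\in E$, then $C'_\delta$ is a cofinal subset of $\delta$ of order type $\omega$, included in $K_\delta$ if $\sup K_\delta=\delta$.
\item If $\delta\notin E$ and $\acc(C_\delta)\cap E=\{\beta\}$, then $C'_\delta=C_\delta\setminus(\beta+1)$.
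\item If $\delta\notin E$ and $\acc(C_\delta)\cap E=\emptyset$, then $C'_\delta=C_\delta$.
\end{itemize}
In the first case $\acc(C'_\delta)$ is empty. In the other two, each $\gamma\in\acc(C'_\delta)$ falls under the same case as $\delta$, with the same $\beta$. So $\vec C'$ is coherent, and it is hitting by Claim \ref{club}.
\end{proof}

We will need to hit countably many sets at once. This is arranged by a gap-filling argument of the kind used in \cite{BR2,Rinot1}.

\begin{lemma}\label{omega}
If $\boxtimes^-(\kappa)$ and $\diamondsuit(\kappa)$ hold, then there is an $\omega$-hitting sequence.
\end{lemma}

\begin{proof}
Let $\vec C$ be hitting. By $\diamondsuit(\kappa)$, fix $A^\gamma_n\subseteq\gamma$ such that for any sets $A_n\subseteq\kappa$ $(n<\omega)$, stationarily many $\gamma$ satisfy $A^\gamma_n=A_n\cap\gamma$ for all $n$. Call a limit ordinal $\gamma$ \emph{valid} if every $A^\gamma_n$ is cofinal in $\gamma$. For valid $\gamma\in\nacc(C_\delta)$, let $m$ be the number of valid $\beta\in\nacc(C_\delta)\cap\gamma$ such that $A^\beta_n=A^\gamma_n\cap\beta$ for all $n$. If $m$ is finite, then for each $n\le m$ add to $C_\delta$ the least element of $A^\gamma_n$ in the gap below $\gamma$. The resulting sequence is coherent.

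Given unbounded sets $A_n$, the set $G$ of valid $\gamma$ which guess them correctly is stationary. Choose $\delta$ such that, in the original sequence, $\nacc(C_\delta)\cap G$ is cofinal in $\delta$ and has order type $\omega$. At its $k$th element we have $m=k$. So for every $n$, cofinally many elements of $A_n\cap\delta$ were added to $C_\delta$.
\end{proof}

\section{Constructing a minimal order}\label{sec:tree}

In this section and the next, assume $\diamondsuit(\kappa)$ and fix an $\omega$-hitting sequence $\vec C$.

From \cite[\S3]{CEM} we take the idea of building a tree which is closed under overwriting and translation, and in which every subtree contains a translated cone. Our branches are built step by step along the clubs $C_\delta$, as in \cite{BR1,Shalev}. In \cite{CEM,Shalev}, however, each limit level consists of the modifications of a single branch. Ours will be generated by many branches, indexed by a starting node and an integer which plays the role of the length of a minimal walk \cite{Tod}. The extra branches make the tree distributive, so that one guess can deal with all modifications at once. To keep the levels $\sigma$-scattered, each branch will repeatedly write down the data which determine it.

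Since $|H(\kappa)|=\kappa$, we may write $H(\kappa)$ as the union of a continuous increasing chain $\seq{H_\gamma:\gamma<\kappa}$ of sets of cardinality less than $\kappa$. Use $\diamondsuit(\kappa)$ to fix $F_\gamma,P_\gamma\subseteq H_\gamma$ and $Z_\gamma,Z'_\gamma\subseteq\gamma$ such that for all $F,P\subseteq H(\kappa)$ and $Z,Z'\subseteq\kappa$, stationarily many $\gamma$ satisfy
\[
(F_\gamma,P_\gamma,Z_\gamma,Z'_\gamma)=(F\cap H_\gamma,\,P\cap H_\gamma,\,Z\cap\gamma,\,Z'\cap\gamma).
\]
Only the sets $F_\gamma$ are used in this section.

\subsection*{The tree}
For $\xi<\kappa$, let $\Lambda_\xi$ be an order as in Proposition \ref{classical}(2) whose underlying set is the cardinal $|\xi|+\aleph_0$. A \emph{word} is a sequence $t$ of length $\lh(t)<\kappa$ with $t(\xi)\in\omega\times\Lambda_\xi$ for all $\xi<\lh(t)$. We order $\omega\times\Lambda_\xi$ lexicographically. Two words which are incomparable under $\subseteq$ are ordered by their first difference, so every antichain of words is a linear order.

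Let $t+n$ be the result of adding $n$ to the first coordinate of each letter of $t$. If $\lh(s)\le\lh(t)$, let $s*t$ be the word of length $\lh(t)$ which agrees with $s$ below $\lh(s)$ and with $t$ elsewhere.

By recursion on $\delta<\kappa$ we define:
\begin{itemize}
\item a set $T_\delta$ of words of length $\delta$, with $|T_\delta|\le|\delta|+\aleph_0$;
\item extensions $b^j_\delta(u)\in T_\delta$ and $g_\delta(u)\in T_\delta$ of $u$, for all $u\in T_{\le\delta}$ and $j<\omega$;
\item an injection $c_\delta:T_\delta\times\omega\to\Lambda_\delta$.
\end{itemize}
We maintain that $T_{\le\delta}$ is closed under initial segments and that
\begin{equation}\label{closure}
s*(t+n)\in T_\delta\quad\text{whenever }s\in T_{\le\delta},\ t\in T_\delta,\ n<\omega.
\end{equation}
If $\lh(u)=\delta$, then necessarily $b^j_\delta(u)=g_\delta(u)=u$. Once stage $\gamma$ is complete, we put, for $u\in T_{<\gamma}$ and $j<\omega$,
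\[
u^{[j]}=u\cat\seq{(0,c_{\lh(u)}(u,j))},\qquad
p^j_\gamma(u)=\begin{cases}g_\gamma(u^{[j]})&\text{if }j=0,\\ b^{j-1}_\gamma(u^{[j]})&\text{if }j>0.\end{cases}
\]

Let $T_0=\{\emptyset\}$. Let $T_{\alpha+1}$ consist of all words of length $\alpha+1$ extending an element of $T_\alpha$, and put $b^j_{\alpha+1}(u)=b^j_\alpha(u)\cat\seq{(0,0)}$ for $u\in T_{\le\alpha}$.

Suppose that $\delta$ is a limit, $u\in T_{<\delta}$, and $j<\omega$. Let $\seq{\gamma_i:i<\zeta}$ enumerate $\{\lh(u)\}\cup(C_\delta\setminus\lh(u))$ increasingly. Define $u_0=u$ and $u_{i+1}=p^j_{\gamma_{i+1}}(u_i)$, taking unions at limits. For limit $i$ we have $\gamma_i\in\acc(C_\delta)$, so by coherence $u_i=b^j_{\gamma_i}(u)\in T_{\gamma_i}$ and the recursion continues. Put $b^j_\delta(u)=\bigcup_{i<\zeta}u_i$ and
\begin{equation}\label{level}
T_\delta=\{s*(b^j_\delta(u)+n):s,u\in T_{<\delta},\ j,n<\omega\}.
\end{equation}
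The bound on $|T_\delta|$ is clear. Proper initial segments of these words are in $T_{<\delta}$, by \eqref{closure} at lower levels. To verify \eqref{closure} at $\delta$, let $b=b^j_\delta(u)$ and $s,s'\in T_{<\delta}$. The word $s'*((s*(b+n))+n')$ equals $s''*(b+(n+n'))$, where $s''$ is its restriction to $\max(\lh(s),\lh(s'))$, and $s''\in T_{<\delta}$ by induction.

At every stage, after defining $T_\delta$ and the $b^j_\delta$, we choose any injection $c_\delta$, and any $g_\delta$ subject to this rule:
\begin{equation}\label{rule}
\text{if $F_\delta$ is a function and $v\subseteq F_\delta(v)\in T_{<\delta}$, then $F_\delta(v)\subseteq g_\delta(v)$.}
\end{equation}
This is possible because $b^0_\delta$ extends every node to level $\delta$. Let $T=\bigcup_{\delta<\kappa}T_\delta$.

\subsection*{The levels are $\sigma$-scattered}
For limit $\delta$, say that $t\in T_\delta$ is \emph{settled at $\varepsilon$} if it has a representation as in \eqref{level} with $\lh(s),\lh(u)\le\varepsilon$. For $r\in T_{\le\gamma}$ of the form $r=s\cat\seq{(n,c_{\lh(s)}(u,j))}$, put
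\[
N_\gamma(r)=s*(p^j_\gamma(u)+n).
\]
For all other $r$, put $N_\gamma(r)=\emptyset$.

\begin{lemma}\label{settled}
Let $\delta$ be a limit, let $\varepsilon<\gamma$ be consecutive elements of $C_\delta$, and let $t,t'\in T_\delta$ be settled at $\varepsilon$.
\begin{enumerate}
\item If $t\restr(\varepsilon+1)=t'\restr(\varepsilon+1)$, then $t=t'$.
\item $t\restr\gamma=N_\gamma(t\restr(\varepsilon+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=(t\restr\varepsilon)*(b+n)$, where $b=b^j_\delta(u)$ and $\lh(u)\le\varepsilon$. By construction, $b=b^j_\delta(b\restr\varepsilon)$ and $b\restr\gamma=p^j_\gamma(b\restr\varepsilon)$. In particular $t(\varepsilon)=(n,c_\varepsilon(b\restr\varepsilon,j))$. This letter determines $n$, $j$ and $b\restr\varepsilon$, and both statements follow.
\end{proof}

\begin{proposition}\label{levels}
Every antichain in $T$ of cardinality less than $\kappa$ is $\sigma$-scattered.
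\end{proposition}

\begin{proof}
By extending its elements, we can embed such an antichain into a level. So it suffices to prove by induction that each $T_\delta$ is $\sigma$-scattered. A successor level $T_{\alpha+1}$ is the lexicographic product $T_\alpha\times\omega\times\Lambda_\alpha$. If $\delta$ is a limit and $\varepsilon\in C_\delta$, then by Lemma \ref{settled} the elements of $T_\delta$ settled at $\varepsilon$ embed into $T_{\varepsilon+1}$. This handles the case $\cf(\delta)=\omega$.

Suppose that $\cf(\delta)>\omega$, so that $D=\acc(C_\delta)$ is a club in $\delta$. For $\gamma\in D$, let $U_\gamma$ be the set of $t\in T_\delta$ which are settled at some ordinal below $\gamma$. These sets form a continuous increasing chain with union $T_\delta$. Restriction to $\gamma$ is an isomorphism from $U_\gamma$ onto $T_\gamma$. Indeed, it is injective by Lemma \ref{settled}, and surjective because $b^j_\delta(u)\restr\gamma=b^j_\gamma(u)$ for $u\in T_{<\gamma}$.

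For $t\in T_\delta$, let $\gamma(t)$ be the least $\gamma\in D$ with $t\in U_\gamma$. If $\gamma(t)>\min D$, then by continuity $\gamma(t)$ has an immediate predecessor $\beta$ in $D$. In this case let $\pi(t)$ be the element of $U_\beta$ which agrees with $t$ below $\beta$. Then $\gamma(\pi(t))\le\beta<\gamma(t)$. Consequently $T_\delta=\bigcup_{k<\omega}R_k$, where $R_0=U_{\min D}$ and $R_{k+1}=\pi^{-1}(R_k)$.

We show by induction on $k$ that $R_k$ is $\sigma$-scattered, and that distinct $t,t'\in R_k$ differ below $\min(\gamma(t),\gamma(t'))$. This is clear for $k=0$. Let $t,t'\in R_{k+1}$ be distinct, with $\gamma(t)\le\gamma(t')$.
\begin{itemize}
\item If $\pi(t)\ne\pi(t')$, then by the induction hypothesis $t$ and $t'$ have the same first difference as $\pi(t)$ and $\pi(t')$, and are ordered in the same way.
\item If $\gamma(t)=\gamma(t')$, then $t$ and $t'$ differ below $\gamma(t)$, as both lie in $U_{\gamma(t)}$.
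\item If $\pi(t)=\pi(t')=q$ and $\gamma(t)<\gamma(t')$, then $t'$ agrees with $q$ below $\gamma(t)$, while $t$ does not. So $t$ and $t'$ differ below $\gamma(t)$, and $t<t'$ if and only if $t<q$.
\end{itemize}
This proves the second assertion. By the first item, $R_{k+1}$ is the lexicographic sum over $q\in R_k$ of the fibers $\pi^{-1}(q)$. By the third, the part of such a fiber to the left of $q$ is a well-ordered sum of sets on which $\gamma(\cdot)$ is constant, and the part to the right is a reverse well-ordered sum of such sets. Each of these sets embeds into an earlier level. Hence $R_{k+1}$ is $\sigma$-scattered.
\end{proof}

\subsection*{Subtrees}
Let $F:T\to T$ satisfy $v\subseteq F(v)$ for all $v$. A node $b$ of limit length $\delta$ \emph{obeys} $F$ if, for cofinally many $\alpha<\delta$, $F(b\restr\alpha)$ is a proper initial segment of $b$.

\begin{lemma}\label{obey}
For every such $F$ the following hold.
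\begin{enumerate}
\item There is a limit $\delta<\kappa$ such that $b^j_\delta(u)$ obeys $F$ for all $u\in T_{<\delta}$ and $j<\omega$.
\item For each infinite regular $\mu<\kappa$, every $u\in T$ has an extension $b\in T$ which obeys $F$ and satisfies $\cf(\lh(b))=\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the set of limit $\gamma$ such that $F$ maps $T_{<\gamma}$ into itself and $F_\gamma$ is a function extending $F\restr T_{<\gamma}$. This set is stationary. So the sets $G_0=\hit(G)$ and $G_{j+1}=\hit(G_j)$ are all unbounded.

We show by induction on $j$ that if $\delta\in G_j$ and $u\in T_{<\delta}$, then $b=b^j_\delta(u)$ obeys $F$. Let $\varepsilon<\gamma$ be consecutive elements of $C_\delta\setminus\lh(u)$ and put $v=b\restr(\varepsilon+1)$. If $j=0$ and $\gamma\in G$, then $F(v)\subseteq g_\gamma(v)=b\restr\gamma$ by \eqref{rule}. If $j>0$ and $\gamma\in G_{j-1}$, then $b\restr\gamma=b^{j-1}_\gamma(v)$ obeys $F$ by the induction hypothesis. In either case such pairs $\varepsilon<\gamma$ occur cofinally in $\delta$, so $b$ obeys $F$.

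Since $\vec C$ is $\omega$-hitting, $\bigcap_jG_j$ is nonempty, and (1) follows. Since $G_0$ has arbitrarily large elements of cofinality $\omega$, (2) holds for $\mu=\omega$. For uncountable $\mu$ we use the following.

\begin{claim}
If $\gamma$ is a limit and $\gamma\le\delta<\kappa$, then there is $j=j(\gamma,\delta)<\omega$ such that for every $u\in T_{<\gamma}$ there is $u'\in T_{<\gamma}$ with $b^j_\delta(u)\restr\gamma=b^0_\gamma(u')$.
\end{claim}

\begin{proof}
We use induction on $\delta$. If $\delta=\gamma$, or $\delta$ is a limit and $\gamma\in\acc(C_\delta)$, take $j=0$. If $\delta=\alpha+1$, take $j=j(\gamma,\alpha)$. In the remaining case let $\beta=\min(C_\delta\setminus\gamma)$, so that $\sup(C_\delta\cap\beta)<\gamma\le\beta<\delta$, and take $j=j(\gamma,\beta)+1$. In the recursion defining $b^j_\delta(u)$, the step which reaches $\beta$ starts below $\gamma$. Therefore $b^j_\delta(u)\restr\beta=b^{j-1}_\beta(v)$ for some $v\in T_{<\gamma}$, and the induction hypothesis applies.
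\end{proof}

Now let $\delta>\lh(u)$ be a limit point of $G_0$ of cofinality $\mu$. As $\mu$ is uncountable, $j(\gamma,\delta)$ takes a single value $j$ for cofinally many $\gamma\in G_0\cap(\lh(u),\delta)$. For these $\gamma$, the node $b^j_\delta(u)\restr\gamma$ obeys $F$. Hence so does $b^j_\delta(u)$.
\end{proof}

A subset of $T$ is \emph{open} if it is closed under extensions, and \emph{dense} if it contains an extension of every node.

\begin{lemma}\label{baire}
The intersection of fewer than $\kappa$ dense open subsets of $T$ is dense.
\end{lemma}

\begin{proof}
Otherwise, take a counterexample $\seq{O_i:i<\mu}$ with the cardinal $\mu$ least possible. Then $\mu$ is infinite. It is regular, since otherwise we could group the sets into $\cf(\mu)$ subfamilies of smaller cardinality. Fix $u$ with no extension in $\bigcap_iO_i$. For $v\supseteq u$, let $\rho(v)$ be the least $i$ with $v\notin O_i$, and let $F(v)$ be an extension of $v$ in $O_{\rho(v)}$. Put $F(v)=v$ for other $v$. Above $u$, the function $\rho$ is nondecreasing and $\rho(F(v))>\rho(v)$.

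Take $b\supseteq u$ as in Lemma \ref{obey}(2). The sequence $\seq{\rho(b\restr\alpha):\lh(u)\le\alpha<\lh(b)}$ is nondecreasing, is not eventually constant, and is bounded by $\rho(b)<\mu$. This contradicts $\cf(\lh(b))=\mu$.
\end{proof}

\begin{proposition}\label{cone}
If $S\subseteq T$ is closed under initial segments and $|S|=\kappa$, then there are $s\in T$ and $n<\omega$ such that $s*(t+n)\in S$ for all $t\in T$ with $\lh(t)\ge\lh(s)$. In particular, $T$ has no chain of cardinality $\kappa$.
\end{proposition}

\begin{proof}
Suppose there are no such $s$ and $n$. We claim that each of the open sets
\[
O_{s,n}=\{w\in T:\lh(w)\ge\lh(s)\text{ and }s*(w+n)\notin S\}
\]
is dense. Given $w\in T$ with $\lh(w)\ge\lh(s)$, put $s'=s*(w+n)$ and find $t\in T$ with $\lh(t)\geq\lh(s')$ and $s'*(t+n)\notin S$. Then $w*t$ extends $w$ and lies in $O_{s,n}$.

By Lemma \ref{baire}, each $v\in T$ has an extension $F(v)$ which lies in $O_{s,n}$ for all $s\in T_{\le\lh(v)}$ and all $n$. Let $\delta$ be given by Lemma \ref{obey}(1). Every $t\in T_\delta$ has the form $s*(b+n)$, where $\lh(s)<\delta$ and $b$ obeys $F$. Choose $\alpha\in[\lh(s),\delta)$ such that $w=F(b\restr\alpha)\subseteq b$. Then $s*(w+n)$ is an initial segment of $t$ outside $S$. Thus $S\subseteq T_{<\delta}$, contradicting $|S|=\kappa$.

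For the last statement, apply the first to the downward closure of a chain.
\end{proof}

\subsection*{The linear order}
Define
\[
X=\{(t+1)\cat\seq{(0,0)}:t\in T\}\subseteq T.
\]
In an element of $X$, the last letter is the only one with first coordinate $0$. So $X$ is an antichain of cardinality $\kappa$.

\begin{proposition}\label{minimal}
$X$ is a $\kappa$-Aronszajn line and a minimal non-$\sigma$-scattered order.
\end{proposition}

\begin{proof}
We first embed $X$ into an arbitrary $Y\subseteq X$ of cardinality $\kappa$. Let $S$ be the downward closure of $Y$, take $s,n$ from Proposition \ref{cone}, and put $\varepsilon=\lh(s)$. For $x\in X$ let $\bar x=x\restr(\varepsilon+1)$, which is $x$ itself if $x$ is shorter. The set $\{\bar x:x\in X\}$ is an antichain of cardinality at most $|\varepsilon|+\aleph_0$. By Proposition \ref{levels} it has an embedding $h$ into $\Lambda_\varepsilon$. Put
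\[
s_x=s\cat\seq{(0,h(\bar x))},\qquad
t_x=\begin{cases}s_x&\text{if }\lh(x)\le\varepsilon+1,\\ s_x*x&\text{otherwise,}\end{cases}\qquad
\phi(x)=s*(t_x+n).
\]
Then $t_x\in T$, so $\phi(x)\in S$.

Let $x<y$ be in $X$. If $\bar x\ne\bar y$, then $\phi(x)$ and $\phi(y)$ first differ at $\varepsilon$, and $h(\bar x)<h(\bar y)$. If $\bar x=\bar y$, then they first differ where $x$ and $y$ do, and both letters there have been translated by $n$. In either case $\phi(x)$ and $\phi(y)$ are incomparable in $T$ and $\phi(x)<\phi(y)$. Sending each $x$ to an element of $Y$ extending $\phi(x)$ therefore embeds $X$ into $Y$.

The elements of $X$ of length $2$ include a copy of $\Lambda_0$, and hence of $\Qbb$. So no subset of $X$ of cardinality $\kappa$ is scattered. Thus $X$ is not $\sigma$-scattered, and embeds neither $\kappa$ nor $\kappa^*$. By Proposition \ref{levels} its non-$\sigma$-scattered suborders have cardinality $\kappa$, so $X$ is minimal.

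Finally, the sets $\{y\in X:x+1\subseteq y\}$ for $x\in X$ are $\kappa$ pairwise disjoint infinite convex subsets of $X$. Since $X$ embeds into each of its subsets of cardinality $\kappa$, all such subsets have density $\kappa$.
\end{proof}

\section{Obtaining many minimal orders}\label{sec:many}

When $F_\gamma=\emptyset$, rule \eqref{rule} leaves us free to choose $g_\gamma$. We use this freedom to destroy embeddings, and so recover the number of examples obtained in \cite{Shalev}.

\begin{proof}[Proof of Theorem \ref{construction}]
By Lemma \ref{omega}, the assumptions of Section \ref{sec:tree} are available. We carry out its construction simultaneously for all $Z\subseteq\kappa$, so that the objects defined at stage $\gamma$ depend only on $Z\cap\gamma$. This gives trees $T^Z$ and orders $X^Z$, to which Proposition \ref{minimal} applies.

Given two trees $T,T'$ of words, a \emph{fork at} $v\in T$ is a quadruple $(w_0,r_0,w_1,r_1)$ such that $w_0,w_1\in T$ extend $v$, and $r_0,r_1\in T'$ are incomparable and agree below $\lh(v)$.

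Suppose that $\gamma$ is a limit, $F_\gamma=\emptyset$, $P_\gamma$ is a function, and $Z_\gamma\ne Z'_\gamma$. First choose $g_\gamma$ for all $Z$ with $Z\cap\gamma\ne Z_\gamma$. This determines the function $N_\gamma$ of the tree indexed by $Z'_\gamma$; call it $N'_\gamma$. Now let $v$ be a node of length less than $\gamma$ in the tree indexed by $Z_\gamma$. Suppose that $P_\gamma(v)=(w_0,r_0,w_1,r_1)$ is a fork at $v$ for these two trees, with all entries of length less than $\gamma$. As $r_0$ and $r_1$ are incomparable, we can choose $k<2$ and $g_\gamma(v)$ so that
\begin{equation}\label{diag}
r_k\not\subseteq N'_\gamma(r_k\restr\lh(v))\qquad\text{and}\qquad w_k\subseteq g_\gamma(v).
\end{equation}
All other choices are arbitrary, subject to \eqref{rule}.

Let $Z\ne Z'$, and write $T,X,T',X'$ for $T^Z,X^Z,T^{Z'},X^{Z'}$. Suppose towards a contradiction that $f:X\to X'$ is an embedding.

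\begin{claim}
Each $v\in T$ has a fork $(w_0,r_0,w_1,r_1)$ such that for $k<2$ and $x\in X$, if $w_k+1\subseteq x$ then $r_k\subseteq f(x)$.
\end{claim}

\begin{proof}
The words $v*x$, for $x\in X$ longer than $v$, form an antichain of cardinality $\kappa$. List it without repetitions as $\seq{v_i:i<\kappa}$. Put $w_i=v_i\cat\seq{(1,0)}$. Choose $x_i,y_i\in X$ extending $(v_i+1)\cat\seq{(1,0)}$ and $(v_i+1)\cat\seq{(3,0)}$ respectively. The intervals $[x_i,y_i]$ are pairwise disjoint, and every $x\in X$ extending $w_i+1$ lies in $[x_i,y_i]$. For such $x$, the word $f(x)$ extends the longest common initial segment $r_i$ of $f(x_i)$ and $f(y_i)$.

For each $\alpha<\kappa$, the map $i\mapsto f(x_i)\restr\alpha$ is injective on $\{i:\lh(r_i)<\alpha\}$. Indeed, suppose that $x_i<x_{i'}$ and $f(x_i)\restr\alpha=f(x_{i'})\restr\alpha$. This common restriction has length $\alpha$. Since $f(y_i)$ lies between $f(x_i)$ and $f(x_{i'})$, it extends the same word, and so $\lh(r_i)\ge\alpha$.

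It follows that there are $\kappa$ distinct words $r_i$, and $\kappa$ of these agree below $\lh(v)$. As $T'$ has no chain of cardinality $\kappa$, two of the latter are incomparable. These two and the corresponding $w_i$ form the required fork.
\end{proof}

Let $P(v)$ be such a fork for each $v$. Let $G$ be the set of limit $\gamma$ such that:
\begin{itemize}
\item $F_\gamma=\emptyset$ and $Z_\gamma=Z\cap\gamma\ne Z'\cap\gamma=Z'_\gamma$;
\item $P_\gamma$ is a function extending $P\restr T_{<\gamma}$;
\item for $v\in T_{<\gamma}$, all entries of $P(v)$ have length less than $\gamma$.
\end{itemize}
This set is stationary. Take $\delta\in\hit(G)$, let $b=b^0_\delta(\emptyset)\in T$, and put $x=(b+1)\cat\seq{(0,0)}$.

Consider consecutive elements $\varepsilon<\gamma$ of $C_\delta$ with $\gamma\in G$. For $v=b\restr(\varepsilon+1)$ we have $b\restr\gamma=g_\gamma(v)$. So $f(x)$ extends the word $r_k$ chosen in \eqref{diag}, whose length is strictly between $\varepsilon+1$ and $\gamma$. Such pairs occur cofinally in $\delta$. Hence $\lh(f(x))\ge\delta$, and we can take a pair for which $f(x)\restr\delta\in T'_\delta$ is settled at $\varepsilon$. By Lemma \ref{settled}(2),
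\[
r_k\subseteq f(x)\restr\gamma=N'_\gamma(f(x)\restr(\varepsilon+1))=N'_\gamma(r_k\restr\lh(v)),
\]
contradicting \eqref{diag}.
\end{proof}

This also completes the proof of Theorem \ref{main}.

\section{Compactness}\label{sec:comp}

In this section $\theta$ is a sufficiently large regular cardinal. Let $L$ be a linear order and $L\in M\prec H(\theta)$. We say that $M$ \emph{captures} $x\in L$ if there is $c\in M$ with $c\subseteq L$ and
\[
c\cap M=\{y\in L\cap M:y<x\}.
\]
By elementarity, $c$ is unique and is an initial segment of $L$. Equivalently, some point of $M$ in the completion of $L$ is not strictly separated from $x$ by any element of $L\cap M$; this is the definition given in \cite{IM}.

\begin{theorem}[Ishiu and Moore \cite{IM}; see also {\cite[\S2]{LRM}}]\label{im}
If $L$ is $\sigma$-scattered, then every countable $M\prec H(\theta)$ with $L\in M$ captures every element of $L$. Conversely, if club many countable $M\prec H(\theta)$ capture every element of $L$, then $L$ is $\sigma$-scattered.
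\end{theorem}

The first statement holds for uncountable $M$ as well. If $M$ does not capture $x$, choose for each $c\subseteq L$ in $M$ a point of $L\cap M$ at which $c$ gives the wrong answer. A countable elementary submodel of $M$ which contains $L$ and is closed under this choice does not capture $x$ either.

Theorem \ref{singular} is a statement of the same kind as Shelah's singular compactness theorem \cite{ShSing}. We give a direct proof.

\begin{proof}[Proof of Theorem \ref{singular}]
Let $\lambda=|L|$ and $\mu=\cf(\lambda)$. The case $\mu=\omega$ is trivial, so assume that $\mu>\omega$.

For infinite $A\subseteq L$ with $|A|<\lambda$, put $r_A(x)=\{a\in A:a<x\}$, and order $K_A=\{r_A(x):x\in L\}$ by inclusion. Choosing preimages embeds $K_A$ into $L$. If $|K_A|>|A|$, then $K_A$ has a suborder of cardinality $|A|^+<\lambda$, which must be $\sigma$-scattered. Proposition \ref{classical}(1) then gives a strictly monotone $|A|^+$-sequence of subsets of $A$, which is impossible. So $|K_A|\le|A|$ and $K_A$ is $\sigma$-scattered. We claim:
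\begin{equation}\label{trace}
\text{if $L,A\in M\prec H(\theta)$ and $M$ does not capture $x$, then $r_A(x)\in M$.}
\end{equation}
To see this, let $d\in M$ witness that $M$ captures $r_A(x)$ in $K_A$. If $r_A(x)\notin M$, then $r_A(y)\ne r_A(x)$ for all $y\in L\cap M$. Hence $r_A^{-1}(d)$ witnesses that $M$ captures $x$.

If $x\in A$, then $x=\min(A\setminus r_A(x))$. Since $M$ captures its own elements, \eqref{trace} shows that $M$ captures every element of $A$ whenever $L,A\in M$.

Write $L=\bigcup_{i<\mu}A_i$ with $\aleph_0\le|A_i|<\lambda$. Fix a continuous increasing chain $\seq{M_i:i<\mu}$ of elementary submodels of $H(\theta)$ of cardinality less than $\lambda$, which covers $L$, and such that $L$ and all the $A_i$ are elements of $M_0$. By the last paragraph, each $M_i$ captures every element of $L$.

Let $\theta'>\theta$ be regular, and let $M\prec H(\theta')$ be countable and have $L$ and this chain as elements. Suppose that $M$ does not capture $x\in L$. Put $i=\sup(M\cap\mu)<\mu$, so that $L\cap M\subseteq M_i$. Let $c$ witness that $M_i$ captures $x$. By continuity, $c\in M_k$ for some $k\in M\cap\mu$. Put $A=L\cap M_k\in M$. By \eqref{trace}, applied with $\theta'$, the set $c\cap A=r_A(x)$ belongs to $M$. But $c$ is the only subset of $L$ in $M_k$ with this trace on $A$, so $c\in M$. Then $c$ witnesses that $M$ captures $x$, a contradiction. By Theorem \ref{im}, $L$ is $\sigma$-scattered.
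\end{proof}

For Theorem \ref{collapse} we need a preservation lemma, closely related to the reflection arguments of \cite{IM,LRM}.

\begin{lemma}\label{preserve}
A non-$\sigma$-scattered order remains so after any $\sigma$-closed forcing.
\end{lemma}

\begin{proof}
Suppose that $\Pbb$ is $\sigma$-closed and $p\in\Pbb$ forces that $L$ is $\sigma$-scattered. Let $M\prec H(\theta)$ be countable with $L,\Pbb,p\in M$, and let $x\in L$. It suffices to show that $M$ captures $x$.

Take an $M$-generic filter $g_0\times g_1$ on $(\Pbb\times\Pbb)\cap M$ containing $(p,p)$. Each $g_k$ has a lower bound. If $G$ is a generic filter containing this bound, then $M[G]\cap L=M\cap L$, and $M[G]$ captures $x$ by Theorem \ref{im}. So there is a name $\dot c_k\in M$ such that for $y\in L\cap M$, we have $y<x$ if and only if some element of $g_k$ forces $y\in\dot c_k$.

Consider the pairs $(p_0,p_1)$ such that either $p_0$ decides ``$y\in\dot c_0$'' for every $y\in L$, or for some $y$ the conditions $p_0$ and $p_1$ decide ``$y\in\dot c_0$'' and ``$y\in\dot c_1$'' in opposite ways. They form a dense set in $M$, so $g_0\times g_1$ contains such a pair. The second alternative is impossible, since the witness $y$ could be taken in $M$. Thus $\{y\in L:p_0\Vdash y\in\dot c_0\}$ witnesses that $M$ captures $x$.
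\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Let $G$ be generic for $\Pbb=\Col(\lambda,{<}\kappa)$, and let $G_\delta$ be its restriction to $\Col(\lambda,{<}\delta)$. In $\Vbf[G]$, let $L$ be a non-$\sigma$-scattered order on $\kappa=\lambda^+$, assumed to be $\kappa$-Countryman in case (2). It suffices to find $\delta<\kappa$ such that $L\restr\delta$ belongs to $\Vbf[G_\delta]$ and is not $\sigma$-scattered there. The rest of the forcing is $\sigma$-closed, so by Lemma \ref{preserve}, $L\restr\delta$ is then a non-$\sigma$-scattered suborder of $L$ of smaller cardinality.

Fix a nice name $\dot L\subseteq V_\kappa$ for $L$. By the $\kappa$-chain condition, for all inaccessible $\delta$ in some club, $\dot L\cap V_\delta$ is a $\Col(\lambda,{<}\delta)$-name for $L\restr\delta$.

(1) Let $p\in G$ force that $\dot L$ is not $\sigma$-scattered. As $\Pbb$ adds no countable sequences, this means: for every nice name for a map from $\kappa$ to $\omega$, densely many conditions below $p$ force some particular countable set of ordinals to be a monochromatic copy of $\Qbb$ in $\dot L$. This is a $\Pi^1_1$ statement about $(V_\kappa,\in,\Pbb,\dot L,p)$. By weak compactness it reflects to an inaccessible $\delta>\lambda$ in the above club, which is as required.

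(2) Fix also a name for a partition of $L^2$ into $\lambda$ chains. Since $\kappa$ is Mahlo, there is an inaccessible $\delta>\lambda$ such that $L\restr\delta$ and the restriction of the partition both belong to $\Vbf[G_\delta]$. In that model $\delta=\lambda^+$ and $L\restr\delta$ is $\delta$-Countryman. It therefore embeds neither $\delta$ nor $\delta^*$ \cite[Proposition 4.2]{CEM}, and is not $\sigma$-scattered by Proposition \ref{classical}(1).
\end{proof}

\section{Concluding remarks}\label{sec:end}

Brodsky and Rinot showed that $\boxtimes^-(\kappa)$ and $\diamondsuit(\kappa)$ together yield a $\kappa$-Souslin tree \cite[Proposition 2.3]{BR1}. Theorem \ref{hitting} therefore removes the additional arithmetic assumptions from the existence theorems for Souslin trees in \cite{Rinot1,Rinot2}.

\begin{corollary}
If $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and $\square(\lambda^+)$ holds, then there is a $\lambda^+$-Souslin tree.
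\end{corollary}

We have not been able to decide whether $\square(\kappa)$ alone yields a minimal non-$\sigma$-scattered order of cardinality $\kappa$ for every regular $\kappa>\aleph_1$. At a successor cardinal, the question is whether $2^\lambda=\lambda^+$ can be dropped from Theorem \ref{main}. At an inaccessible cardinal we do not know the answer even in the presence of $\diamondsuit(\kappa)$. Theorem \ref{construction} applies there, but the proof of Theorem \ref{hitting} depends on the surjections $e_\gamma$ having a common domain smaller than $\kappa$.

By Theorem \ref{collapse}(2), the Countryman property of the orders in Theorem \ref{cem} cannot be obtained from the hypotheses of Theorem \ref{main}. We do not know whether it can be obtained from $\square_\lambda$ and $2^\lambda=\lambda^+$ when $\lambda$ is regular and uncountable.

\end{document}
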